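\documentclass[12pt,twoside]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{innercustomtheorem}{Theorem}
\newenvironment{customtheorem}[1]
  {\renewcommand\theinnercustomtheorem{#1}\innercustomtheorem}
  {\endinnercustomtheorem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
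\newcommand{\bofh}{\mathcal{B}(\mathcal{H})}
\newcommand{\qofh}{\mathcal{Q}(\mathcal{H})}
\newcommand{\id}{\operatorname{id}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[A cyclic vector proof of Harris's theorem]{A cyclic vector proof of the ubiquity of Smith--Ward counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Harris proved that $M_{n+2}(\cA)$ contains a hyperrigid three-dimensional operator system whenever the unital $C^*$-algebra $\cA$ is generated by $n$ unitaries. He deduced that every such $\cA$ without the local lifting property gives a counterexample to the Smith--Ward problem. We give a short proof of these results. Our operator system is spanned by the identity, a scalar matrix with a cyclic vector, and a positive matrix over $\cA$ that annihilates this vector. The proof comes down to checking that one subspace of $\bC^{n+2}$ is invariant under the scalar matrix. The same argument recovers Harris's results on exactness and nuclearity detectors, proves Tian's reduction theorem with smaller matrices, and produces a three-dimensional nuclearity detector inside $M_{18}$.
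\end{abstract}

\maketitle

\section{Introduction}

The Smith--Ward problem \cite{SW80} asks whether every operator $T$ on a separable, infinite-dimensional Hilbert space $\cH$ has a compact perturbation with the same matrix ranges as the image of $T$ in the Calkin algebra $\qofh$. Here the \textbf{$k$-th matrix range} of an element is the set of its images under unital completely positive (ucp) maps into $M_k$. The problem can be phrased in terms of the \textbf{lifting property} (LP), which an operator system has if each of its ucp maps into a quotient $\cB/\cI$ of a unital $C^*$-algebra lifts to a ucp map into $\cB$. Any three-dimensional operator system without the LP gives a counterexample; see \cite{Pa82} and \cite[Propositions~7.4 and~11.4]{Ka14}.

Scherer \cite{Sch26} found the first such system, inside $M_4(C_r^*(\bF_2))$. Its essential feature is hyperrigidity. A finite-dimensional operator system $\cS \subseteq \cB$ is \textbf{hyperrigid} in $\cB$ if $C^*(\cS)=\cB$ and every unital representation of $\cB$ is the only ucp extension of its restriction to $\cS$. (This is equivalent to Arveson's original definition by \cite[Theorem~2.1]{Ar11}.) Harris \cite[Theorem~2.4]{Ha26} then showed that hyperrigid three-dimensional systems exist in matrices over every finitely generated unital $C^*$-algebra. The purpose of this paper is to give a simpler proof of his theorem, using a different operator system in the same matrix algebra.

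\begin{customtheorem}{\ref{theorem: hyperrigid}}
(in part) If a unital $C^*$-algebra $\cA$ is generated by $n$ unitaries, then there is a three-dimensional operator system $\cS$ that is hyperrigid in $M_{n+2}(\cA)$.
\end{customtheorem}

The earlier constructions start from a scalar diagonal matrix and store the generators of $\cA$ in a second self-adjoint matrix. One first shows that a Stinespring isometry respects the top and bottom eigenspaces of the diagonal matrix, and must then reach the eigenspaces in between. Scherer and Harris do this one eigenspace at a time, following a carefully chosen pattern of unitary entries in the second matrix. The closest later work is that of Tian \cite{Ti26}, who works in $M_3(M_r(\cA))$ and so has only one middle eigenspace to reach. He then uses multiplicative domains to recover the matrix units of $M_3$, and afterwards those of $M_r$ from a projection and a cyclic shift placed in two further blocks.

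We store the generators in the \emph{first} matrix instead, as the entries of a positive invertible block $X$ in $D=0 \oplus X$. The second matrix $G$ is then free to be any self-adjoint scalar matrix for which the first basis vector is cyclic. The kernel of $D$ shows that the Stinespring isometry acts as $1 \otimes W$ over that vector, for some isometry $W$. The vectors over which it acts as $1 \otimes W$ form a $G$-invariant subspace, so the isometry equals $1 \otimes W$. There are no middle eigenspaces to reach, no pattern of entries to follow, and no matrix units to place in a multiplicative domain.

Two elementary observations are taken from Scherer's proof, and appear in \cite{Ha26,Ti26} as well: a Stinespring isometry respects the kernel of a positive element, and a vector whose norm is preserved by the adjoint of an isometry lies in the range of that isometry. The form of the conclusion of Lemma~\ref{lemma: cyclic} is Tian's. The particular matrix $G$ that we use is familiar from the generator problem; see for example \cite[Section~3]{DSSW08}. What is new is the placement of the generators, and the invariant subspace argument that it allows.

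We also prove the applications in \cite{Ha26}. In particular, the system of Theorem~\ref{theorem: hyperrigid} fails the LP whenever $\cA$ fails the local lifting property (Corollary~\ref{corollary: LLP and exactness}), and we obtain the following result, which Harris proved with matrices of size at most $8$.

\begin{customtheorem}{\ref{theorem: detector}}
Let $\cW_{3,2} \subseteq M_6$ be Kavruk's four-dimensional nuclearity detector. There is a three-dimensional nuclearity detector that is hyperrigid in $M_5(C_u^*(\cW_{3,2}))$, fails the LP and is not exact.
\end{customtheorem}

Section~\ref{section: hyperrigidity} contains the whole proof of Theorem~\ref{theorem: hyperrigid}, and uses only Stinespring's theorem and the multiplicative domain of a ucp map. Section~\ref{section: LP and exactness} treats lifting and exactness, and Section~\ref{section: detectors} treats nuclearity detectors.

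\section{Hyperrigid operator systems from a cyclic vector}\label{section: hyperrigidity}

Fix a unital $C^*$-algebra $\cA$, an integer $N \geq 2$ and a positive invertible matrix $X \in M_{N-1}(\cA)$. Let $\cT \subseteq \cA$ be the operator system spanned by $1$ and the entries of $X$. We regard scalar matrices as matrices over any unital $C^*$-algebra, and define self-adjoint elements of $M_N(\cA)$ by
\begin{equation}\label{equation: D and G}
D=\begin{pmatrix} 0 & 0 \\ 0 & X \end{pmatrix} \quad \text{and} \quad G=\sum_{j=1}^{N-1}(e_{j,j+1}+e_{j+1,j}).
\end{equation}
Our operator system is
\[ \cS=\spn\{I,D,G\} \subseteq M_N(\cT).\]
If $e_1,\dots,e_N$ is the standard basis of $\bC^N$, then $Ge_1=e_2$ and $Ge_j=e_{j-1}+e_{j+1}$ for $1<j<N$. Hence $e_1$ is a cyclic vector for $G$.

\begin{proposition}\label{proposition: generation}
The operator system $\cS$ is three-dimensional, and $C^*(\cS)=M_N(C^*(\cT))$.
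\end{proposition}

\begin{proof}
The matrices $I$ and $G$ have linearly independent first rows, while $D \neq 0$ has first row zero. Thus $\dim(\cS)=3$. Since $X$ is invertible, $e_{1,1} \in C^*(I,D)$ by functional calculus. Choosing polynomials $f_j$ with $f_j(G)e_1=e_j$ gives $e_{i,j}=f_i(G)e_{1,1}f_j(G)^* \in C^*(\cS)$. Multiplying $D$ by these matrix units puts any entry of $X$ in any position.
\end{proof}

Recall that every unital representation of $M_N(\cA)$ is unitarily equivalent to $\id_N \otimes \sigma$, acting on $\bC^N \otimes \cL$, for some unital representation $\sigma$ of $\cA$ on a Hilbert space $\cL$.

\begin{lemma}\label{lemma: cyclic}
Let $\cH$ be any Hilbert space, and let $\Phi:M_N(\cA) \to M_N(\bofh)$ be a ucp map such that $\Phi(G)=G$ and the $(1,1)$ entry of $\Phi(D)$ is zero. Then $\Phi=\id_N \otimes \varphi$ for a ucp map $\varphi:\cA \to \bofh$.
\end{lemma}

\begin{proof}
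By Stinespring's theorem, $\Phi=V^*(\id_N \otimes \sigma)(\cdot)V$ for a unital representation $\sigma$ of $\cA$ on a Hilbert space $\cL$ and an isometry $V:\bC^N \otimes \cH \to \bC^N \otimes \cL$. For $h \in \cH$,
\[ \la (\id_N \otimes \sigma)(D)V(e_1 \otimes h),V(e_1 \otimes h) \ra=\la \Phi(D)(e_1 \otimes h),e_1 \otimes h \ra=0.\]
The operator $(\id_N \otimes \sigma)(D)$ is positive with kernel $e_1 \otimes \cL$. Therefore $V(e_1 \otimes h)=e_1 \otimes Wh$ for an isometry $W:\cH \to \cL$. In other words, $e_1$ belongs to the subspace
\[ E=\{x \in \bC^N : V(x \otimes h)=x \otimes Wh \text{ for all } h \in \cH\}.\]

We claim that $E$ is invariant under $G$. If $x \in E$ and $h \in \cH$, then $\Phi(G)=G$ gives
\[ V^*(Gx \otimes Wh)=V^*(G \otimes 1)V(x \otimes h)=Gx \otimes h.\]
The vectors $Gx \otimes Wh$ and $Gx \otimes h$ have the same norm. Thus the projection $VV^*$ preserves the norm of $Gx \otimes Wh$, and so fixes it. This says that $Gx \otimes Wh=V(Gx \otimes h)$, which proves the claim.

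Since $e_1$ is cyclic, $E=\bC^N$. Hence $V=1 \otimes W$, and we take $\varphi=W^*\sigma(\cdot)W$.
\end{proof}

A unitary that a ucp map sends to a unitary lies in the multiplicative domain of that map \cite[Theorem~3.18]{Pa02}. Consequently, a ucp map that sends a generating set of unitaries to unitaries is a $*$-homomorphism.

\begin{theorem}\label{theorem: hyperrigid}
If $\cT$ contains a set of unitaries generating $\cA$, then $\cS$ is hyperrigid in $M_N(\cA)$. In particular, if $\cA$ is generated by $n$ unitaries, then there is a three-dimensional operator system that is hyperrigid in $M_{n+2}(\cA)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{proposition: generation}, $\cS$ generates $M_N(\cA)$. Let $\pi:\cA \to \bofh$ be a unital representation, and let $\Phi:M_N(\cA) \to M_N(\bofh)$ be a ucp map that agrees with $\id_N \otimes \pi$ on $\cS$. By Lemma~\ref{lemma: cyclic}, $\Phi=\id_N \otimes \varphi$. Comparing the entries of $\Phi(D)$ and $(\id_N \otimes \pi)(D)$ shows that $\varphi=\pi$ on $\cT$, and hence on a generating set of unitaries. Thus $\varphi$ is a $*$-homomorphism, and $\varphi=\pi$.

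If $u_1,\dots,u_n$ are unitaries generating $\cA$, let $v$ be the row $(1,u_1,\dots,u_n)$ and take
\[ N=n+2 \quad \text{and} \quad X=I+v^*v \in M_{n+1}(\cA).\]
Then $X \geq I$, and its first row is $(2,u_1,\dots,u_n)$.
\end{proof}

\begin{remark}\label{remark: size}
As in \cite{Ti26}, a self-adjoint $r \times r$ matrix can hold $r^2$ self-adjoint elements: one in each diagonal entry, and two as the real and imaginary parts of each entry above the diagonal. Adding a large multiple of $I$ makes the matrix positive and invertible. So every operator system $\cT \subseteq \cA$ of dimension at most $r^2+1$ arises in our construction with $N=r+1$. This has two consequences.

First, $n+2$ may be replaced in Theorem~\ref{theorem: hyperrigid} by any $N \geq 2$ with $(N-1)^2 \geq 2n$. For example, $M_3(C_r^*(\bF_2))$ contains a hyperrigid three-dimensional operator system.

Second, let $\varphi$ be any ucp map from $\cT$ into a unital $C^*$-algebra $\cB$. Representing $\cB$ faithfully and applying Lemma~\ref{lemma: cyclic}, we see that the ucp extensions $M_N(\cA) \to M_N(\cB)$ of $(\id_N \otimes \varphi)|_{\cS}$ are exactly the maps $\id_N \otimes \psi$, where $\psi:\cA \to \cB$ is a ucp extension of $\varphi$. Together with Proposition~\ref{proposition: generation}, this is Tian's reduction theorem \cite[Theorem~2.1]{Ti26}, with matrices of size $r+1$ in place of $3r$.
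\end{remark}

\section{Failure of the LP and of exactness}\label{section: LP and exactness}

We now deduce the counterexamples of \cite[Section~3]{Ha26}. The first is \cite[Theorem~3.1]{Ha26}, and once hyperrigidity is known its proof is the one used in \cite{Sch26,Ha26}.

\begin{theorem}\label{theorem: Calkin}
Let $\cA$ be generated by $n$ unitaries, and let $\cS \subseteq M_{n+2}(\cA)$ be the system of Theorem~\ref{theorem: hyperrigid}. If a unital $*$-homomorphism $\pi:\cA \to \qofh$ has no ucp lift to $\bofh$, then $(\id_{n+2} \otimes \pi)|_{\cS}$ has no ucp lift to $M_{n+2}(\bofh)$. In particular, $\cS$ fails the LP.
\end{theorem}

\begin{proof}
By Arveson's extension theorem, a ucp lift would extend to a ucp map $\Psi:M_{n+2}(\cA) \to M_{n+2}(\bofh)$. Let $q:\bofh \to \qofh$ be the quotient map. Hyperrigidity, applied in a faithful representation of $M_{n+2}(\qofh)$, gives $(\id_{n+2} \otimes q) \circ \Psi=\id_{n+2} \otimes \pi$. The $(1,1)$ entry of $a \mapsto \Psi(I \otimes a)$ is then a ucp lift of $\pi$.
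\end{proof}

The remaining results involve the minimal and maximal operator system tensor products of \cite{KPTT11}. The former is injective, the latter is functorial, and on $C^*$-algebras they are the structures inherited from the corresponding $C^*$-tensor products. A unital $C^*$-algebra has the \textbf{local lifting property} (LLP) if each of its ucp maps into a quotient $\cB/\cI$ has a ucp lift on every finite-dimensional operator subsystem. We write $C_u^*(\cR)$ for the universal $C^*$-algebra of an operator system $\cR$ \cite{KW98}: it is generated by $\cR$, and every ucp map from $\cR$ into a unital $C^*$-algebra extends to a $*$-homomorphism on it. We use the following known facts, in which $\cR$ is a finite-dimensional operator system and $\cA,\cB,\cC$ are unital $C^*$-algebras.

\begin{enumerate}
\item[(a)] If $\cR$ has the LP, then $\cR \otimes_{\min} \cB(\ell^2)=\cR \otimes_{\max} \cB(\ell^2)$ \cite[Theorem~8.5]{KPTT13}. The algebra $\cA$ has the LLP if and only if $\cA \otimes_{\min} \cB(\ell^2)=\cA \otimes_{\max} \cB(\ell^2)$ \cite{Ki93}.
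\item[(b)] By definition, $\cR$ is \textbf{exact} if the natural map $(\cR \otimes_{\min} \cB)/(\cR \otimes \cI) \to \cR \otimes_{\min} (\cB/\cI)$ is a complete order isomorphism for every $\cB$ and every ideal $\cI \subseteq \cB$. A ucp map on $\cR \otimes_{\min} \cB$ that vanishes on $\cR \otimes \cI$ induces a ucp map on this quotient \cite[Sections~3 and~5]{KPTT13}.
\item[(c)] The quotient $(\cA \otimes_{\min} \cB)/(\cA \otimes_{\min} \cI)$ is the completion of the algebraic tensor product $\cA \odot (\cB/\cI)$ in a $C^*$-norm, and $\cA$ is exact if and only if this norm is always the minimal one \cite[Section~3.7]{BO08}.
\item[(d)] If $\dim(\cR) \leq 2$, then $\cR$ has the LP. If $\dim(\cR) \geq 3$, then $C_u^*(\cR)$ is not exact \cite[Proposition~6.13]{Ka14}.
\item[(e)] The inclusion $\cR \otimes_{\max} \cC \to C_u^*(\cR) \otimes_{\max} \cC$ is a complete order embedding; see \cite[Theorem~6.7]{KPTT11} and \cite[Proposition~3.4]{Ka14}.
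\end{enumerate}

A single proposition handles the LP, exactness and nuclearity. Its last assertion follows Pisier's argument \cite{Pi96} for comparing $C^*$-norms on a generating set of unitaries.

\begin{proposition}\label{proposition: transfer}
Let $\cT \subseteq \cA$ and $\cS \subseteq M_N(\cA)$ be as in Section~\ref{section: hyperrigidity}. Let $\cC$ be a unital $C^*$-algebra and $\alpha$ a $C^*$-norm on $\cA \odot \cC$. Suppose that the inclusion
\begin{equation}\label{equation: inclusion}
\cS \otimes_{\min} \cC \to M_N(\cA \otimes_{\alpha} \cC)
\end{equation}
is completely positive. Then so is the inclusion $\cT \otimes_{\min} \cC \to \cA \otimes_{\alpha} \cC$. If, moreover, $\cT$ contains a set of unitaries generating $\cA$, then $\alpha$ is the minimal norm.
\end{proposition}

\begin{proof}
Represent $\cA \otimes_{\alpha} \cC$ faithfully and unitally on a Hilbert space $\cH$, and extend \eqref{equation: inclusion} to a ucp map $\Phi:M_N(\cA \otimes_{\min} \cC) \to M_N(\bofh)$. Lemma~\ref{lemma: cyclic}, applied to the algebra $\cA \otimes_{\min} \cC$ and the matrix $X \otimes 1$, gives $\Phi=\id_N \otimes \varphi$ with $\varphi$ ucp. Reading off the entries of $\Phi(I \otimes c)$ and $\Phi(D \otimes c)$, we find that $\varphi(t \otimes c)=t \otimes c$ for all $t \in \cT$ and $c \in \cC$. This proves the first assertion.

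Under the extra hypothesis, $\cT \otimes \cC$ contains a set of unitaries generating $\cA \otimes_{\min} \cC$. Hence $\varphi$ is a $*$-homomorphism, and is the identity on $\cA \odot \cC$. It follows that $\alpha$ is dominated by the minimal norm, and so equals it.
\end{proof}

By functoriality of the maximal tensor product, \eqref{equation: inclusion} is completely positive for $\alpha=\max$ whenever $\cS \otimes_{\min} \cC=\cS \otimes_{\max} \cC$. The next corollary contains \cite[Corollary~3.5]{Ha26}.

\begin{corollary}\label{corollary: LLP and exactness}
Let $\cA$ be generated by $n$ unitaries, and let $\cS \subseteq M_{n+2}(\cA)$ be the system of Theorem~\ref{theorem: hyperrigid}.
\begin{enumerate}
\item If $\cA$ fails the LLP, then $\cS$ fails the LP, and so gives a counterexample to the Smith--Ward problem.
\item If $\cA$ is not exact, then $\cS$ is not exact.
\end{enumerate}
\end{corollary}

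\begin{proof}
Suppose that $\cS$ has the LP. By (a), Proposition~\ref{proposition: transfer} applies with $\cC=\cB(\ell^2)$ and $\alpha=\max$. Thus $\cA \otimes_{\min} \cB(\ell^2)=\cA \otimes_{\max} \cB(\ell^2)$, and $\cA$ has the LLP.

Suppose that $\cS$ is exact. Let $\cC=\cB/\cI$, and let $\alpha$ be the norm in (c). The composition
\[ \cS \otimes_{\min} \cB \to M_{n+2}(\cA \otimes_{\min} \cB) \to M_{n+2}(\cA \otimes_{\alpha} \cC)\]
is ucp and vanishes on $\cS \otimes \cI$, so \eqref{equation: inclusion} is completely positive by (b). Proposition~\ref{proposition: transfer} shows that $\alpha$ is minimal. By (c), $\cA$ is exact.
\end{proof}

We can now recover \cite[Theorem~3.7]{Ha26}, with $\dim(\cR)-1$ in place of the bound $2(\dim(\cR)-1)$ obtained there.

\begin{theorem}\label{theorem: no LP no exactness}
Let $\cR$ be a finite-dimensional operator system without the LP, and let $n=\dim(\cR)-1$. There is a three-dimensional operator system $\cS$ that is hyperrigid in $M_{n+2}(C_u^*(\cR))$, fails the LP and is not exact.
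\end{theorem}

\begin{proof}
Choose a basis $1,h_1,\dots,h_n$ of $\cR$ consisting of self-adjoint contractions. The unitaries $u_j=h_j+i(1-h_j^2)^{1/2}$ of $\cA=C_u^*(\cR)$ have real parts $h_j$, so they generate $\cA$. A ucp map on $\cR$ with no ucp lift extends to a $*$-homomorphism on $\cA$, which shows that $\cA$ fails the LLP. By (d), $\cA$ is not exact. Now apply Theorem~\ref{theorem: hyperrigid} and Corollary~\ref{corollary: LLP and exactness}.
\end{proof}

\section{Nuclearity detectors of dimension three}\label{section: detectors}

An operator system $\cR$ is a \textbf{nuclearity detector} if, for unital $C^*$-algebras $\cC$, the equality $\cR \otimes_{\min} \cC=\cR \otimes_{\max} \cC$ holds exactly when $\cC$ is nuclear. For nuclear $\cC$ the equality holds for every $\cR$ \cite[Corollary~6.8]{KPTT11}, so only one implication ever needs proof. Since $\cB(\ell^2)$ is not nuclear \cite{Wa76}, fact (a) shows that a finite-dimensional nuclearity detector fails the LP.

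For $j=1,2,3$, let $s_j \in M_2 \oplus M_2 \oplus M_2 \subseteq M_6$ be the matrix $f=\left(\begin{smallmatrix} 0 & 1 \\ 1 & 0 \end{smallmatrix}\right)$ in the $j$-th summand and zero in the others. Kavruk \cite[Theorem~0.3]{Ka15} proved that
\[ \cW_{3,2}=\spn\{1,s_1,s_2,s_3\} \]
is a nuclearity detector.

\begin{proposition}\label{proposition: detector}
In the construction of Section~\ref{section: hyperrigidity}, suppose that $\cA=C_u^*(\cW_{3,2})$ and $\cT \supseteq \cW_{3,2}$. Then $\cS$ is a nuclearity detector.
\end{proposition}

\begin{proof}
Suppose that $\cS \otimes_{\min} \cC=\cS \otimes_{\max} \cC$. By Proposition~\ref{proposition: transfer}, the inclusion $\cW_{3,2} \otimes_{\min} \cC \to C_u^*(\cW_{3,2}) \otimes_{\max} \cC$ is completely positive. By (e), $\cW_{3,2} \otimes_{\min} \cC=\cW_{3,2} \otimes_{\max} \cC$, so $\cC$ is nuclear.
\end{proof}

This gives \cite[Theorem~4.2]{Ha26}.

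\begin{theorem}\label{theorem: detector}
There is a three-dimensional nuclearity detector that is hyperrigid in $M_5(C_u^*(\cW_{3,2}))$, fails the LP and is not exact.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{theorem: no LP no exactness} to $\cR=\cW_{3,2}$. The system $\cT$ in that construction contains the unitaries $u_j$, and therefore their real parts. Hence $\cT \supseteq \cW_{3,2}$, and Proposition~\ref{proposition: detector} applies.
\end{proof}

Harris \cite[Section~4]{Ha26} asks for a three-dimensional detector that can be described without universal $C^*$-algebras. Since Proposition~\ref{proposition: detector} does not require hyperrigidity, it supplies one.

\begin{corollary}
The identity and the two matrices
\[ D=\begin{pmatrix} 0 & 0 & 0 \\ 0 & 2+s_1 & s_3 \\ 0 & s_3 & 2+s_2 \end{pmatrix} \quad \text{and} \quad G=\begin{pmatrix} 0 & 1 & 0 \\ 1 & 0 & 1 \\ 0 & 1 & 0 \end{pmatrix}\]
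span a three-dimensional nuclearity detector in $M_3(M_6)=M_{18}$. In particular, this operator system fails the LP.
\end{corollary}

\begin{proof}
Let $X \in M_2(\cW_{3,2})$ be the lower right corner of $D$. Up to a permutation of the basis, $X-2I$ is the direct sum of $e_{1,1} \otimes f$, $e_{2,2} \otimes f$ and $f \otimes f$, so $X \geq I$. The system $M_3(\cW_{3,2})$ embeds completely order isomorphically in both $M_{18}$ and $M_3(C_u^*(\cW_{3,2}))$. We may therefore apply Proposition~\ref{proposition: detector} with this $X$, for which $\cT=\cW_{3,2}$.
\end{proof}

\end{document}
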